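# A short proof of the movie move theorem for involutive links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodzik, Dai, Mallick and Stoffregen showed that movies of equivariantly isotopic cobordisms between involutive links are related by 39 moves, provided the cobordisms have no isolated fixed points. We give a short proof of their theorem. It uses no normal forms for singular curves, no versality theorem and no computation of bifurcation diagrams. Only 35 of the moves are needed.

## 1. Introduction

### 1.1. Motivation

Let $\tau(x,y,z)=(-x,y,-z)$ act on $S^3=\mathbb R^3\cup\{\infty\}$, and on each level of $S^3\times[0,1]$. A link is *involutive* if it is preserved by $\tau$ and does not contain the rotation axis. Reidemeister moves for such links were given by Lobb and Watson [LW].

To show that a diagrammatic invariant is functorial, one also needs an equivariant form of the movie moves of Carter and Saito [CS]; see for instance [Sa]. This was supplied by Borodzik, Dai, Mallick and Stoffregen [BDMS]. They extend the analysis of codimension 2 singularities of plane curves in [Da, FK] to symmetric curves, finding normal forms, versal deformations and bifurcation diagrams. They then combine this with embedded equivariant Morse theory. Queffelec and Walker [QW] use a related transversality method for foams.

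Our purpose is to show that most of this machinery can be avoided.

### 1.2. Main results

We call two operations on movies *trivial moves*:

- interchanging moves performed in disjoint regions;
- inserting or deleting a Reidemeister move or an I-move followed by its inverse.

Movies and I-moves are recalled in Section 4.1. As usual, we do not distinguish movies joined by a continuous family of movies with the same sequence of moves.

**Theorem 1.1** (see [BDMS, Theorem 1.3]). *An equivariant isotopy in $\mathbb R^3$ between links with regular diagrams gives, after perturbation, a sequence of equivariant Reidemeister moves. Up to trivial moves and the loops L-1, …, L-18 of Table 1, this sequence depends only on the homotopy class of the isotopy rel endpoints.*

**Theorem 1.2** (see [BDMS, Theorem 1.4]). *Let $\Sigma_s\subset S^3\times[0,1]$, $s\in[0,1]$, be an isotopy rel boundary of equivariant cobordisms without isolated fixed points. Suppose $\Sigma_0$ and $\Sigma_1$ are the traces of movies $M_0$ and $M_1$. Then $M_0$ and $M_1$ are related by trivial moves and by the movie moves given by the 18 loops of Table 1 and the 17 loops of Table 2.*

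These are the loops of [BDMS] other than RI-2, …, RI-5. Three of those four are already noted there to be redundant.

### 1.3. Main methods

The list of singularities and the list of moves are due to [BDMS], but we use none of the results of that paper. The proof rests on two observations.

*A singularity need only be connected to its model.* It does not have to be equivalent to it. In suitable coordinates the curves of a given type form a convex set. Rolle's theorem shows that no other codimension 2 singularity comes near them, so the surrounding loop of Reidemeister moves survives linear interpolation. This is the classical principle that the meridians of a connected stratum are conjugate.

*Once Theorem 1.1 is known, isotopies can be treated up to homotopy.* It remains to show that Morse moves and passages through $\infty$ commute with isotopies. This is a codimension 1 question, and one example settles it for each connected wall. Separating isotopies from handles in this way is familiar from Cerf theory [Ce]; compare [Ju, Ze].

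Apart from elementary differential topology, we use only Whitney's theorem [Wh]: a smooth function which is even in $u$ is a smooth function of $u^2$ and the remaining variables.

### 1.4. Structure of the article

Section 2 lists the singularities and shows that they are isolated. Section 3 proves Theorem 1.1. Section 4 treats a single Morse move or I-move, and Section 5 proves Theorem 1.2.

## 2. Singularities of equivariant diagrams

### 2.1. Conventions

All maps are smooth and equivariant, and anything done at a point is also done at its mirror image. A point of a link or cobordism is either *fixed* by $\tau$ or *free*. Only a fixed point can lie at $\infty$.

Diagrams are drawn using the projection $(x,y,z)\mapsto(x,y)$, and *vertical* means parallel to the $z$-axis. The symmetry line of the plane is $\mathcal L=\{x=0\}$. Distinct fixed points of a link have distinct projections. A diagram is *regular* if it is immersed with only transverse double points. The lifts of a diagram with given crossings form a convex set, so we pass freely between links and diagrams.

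By symmetrizing bump functions times polynomials, we can vary the Taylor coefficients of an equivariant map independently at finitely many distinct orbits. The only constraint is parity at fixed points. The usual application of Sard's theorem [GG, §II.4] therefore makes a generic family transverse to any countable collection of submanifolds of these coefficients, relative to a closed set where this already holds.

A condition given by $m+c$ independent equations, on source points with $m$ degrees of freedom, has *codimension* $c$. A generic family with fewer than $c$ parameters avoids it.

### 2.2. Classification

Let $\gamma=(x,y)$ be a diagram and $p$ a point of it. A *branch* at $p$ is the germ of $\gamma$ at a preimage of $p$, with parameter $u$ centered there. We center the plane coordinates at $p$.

A branch with $\gamma'=0\neq\gamma''$ can be written with $y=u^2$, after a linear change of coordinates and a reparametrization. It is a *$(2,2k+1)$-cusp* if the odd part of $x$ then has order $2k+1$. Its tangent line is spanned by $\gamma''$. The cusp is *ordinary* if $k=1$, that is, if $\gamma''$ and $\gamma'''$ are independent.

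For $p\in\mathcal L$, we count a free branch and its mirror image as one branch. We name the following free branches:

- $O$: oblique, meaning $x'y'\ne0$;
- $T_k$: a graph $x=g(y)$, where $g$ has order $k+1$;
- $P_k$: a graph $y=f(x)$, where the odd part of $f$ has order $2k+1$;
- $K$: an ordinary cusp with $x''y''\neq0$.

On a fixed branch, $x$ is odd and $y$ is even. We name the following:

- $F$: $x'\ne0$;
- $C_k$: $x$ and $y$ have orders $2k+1$ and $2$;
- $E$: $x$ and $y$ have orders $3$ and $4$.

A word such as $OT_1$ lists the branches at $p$. Unless stated otherwise, each branch is transverse to the others and to their mirror images. The *contact* of two graphs is the order of their difference.

**Table 1.** The types of codimension 1 (first eight rows) and codimension 2. The parameters are $a$ and $b$. The rows IR-1, IR-2, IR-3 and L-1, …, L-5 are off $\mathcal L$.

| Name | Type | Model |
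|---|---|---|
| IR-1 | ordinary cusp | $(u^3+au,\ u^2)$ |
| IR-2 | contact 2 | $y=0,\ y=x^2+a$ |
| IR-3 | three branches | $x=0,\ y=0,\ y=x+a$ |
| R-1 | $C_1$ | $(u^3+au,\ u^2)$ |
| R-2 | $T_1$ | $x=y^2+a$ |
| M-1 | $OF$ | $y=x+a,\ y=0$ |
| M-2 | $P_1$ | $y=x^3+ax$ |
| M-3 | $OO$ | $y=x,\ y=2x+a$ |
| L-1 | $(2,5)$-cusp | $(u^5+au^3+bu,\ u^2)$ |
| L-2 | contact 3 | $y=0,\ y=x^3+ax+b$ |
| L-3 | ordinary cusp and a branch | $(u^3-bu,\ u^2),\ y=x+a$ |
| L-4 | contact 2 and a third branch | $y=0,\ y=x^2+a,\ y=x+b$ |
| L-5 | four branches | $x=0,\ y=0,\ y=x+a,\ y=-x+b$ |
| L-6 | $K$ | $(u^2+a,\ u^3+u^2+bu+a)$ |
| L-7 | $C_2$ | $(u^5+au^3+bu,\ u^2)$ |
| L-8 | $E$ | $(u^3+au,\ u^4+bu^2)$ |
| L-9 | $OT_1$ | $y=x-b,\ x=y^2+a$ |
| L-10 | $OP_1$ | $y=x+b,\ y=x^3+ax$ |
| L-11 | $OOO$ | $y=\frac52x+a,\ y=x,\ y=\frac25x+b$ |
| L-12 | $OC_1$ | $y=x+a,\ (u^3-bu,\ u^2)$ |
| L-13 | $OOF$ | $y=2x+a,\ y=\frac12x+b,\ y=0$ |
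| L-14 | $T_2$ | $x=y^3+ay+b$ |
| L-15 | $P_2$ | $y=x^5+ax^3+bx$ |
| L-16 | $OO$ with contact 2 | $x-y=a,\ x-y=(x+y)^2+b$ |
| L-17 | $FP_1$ with contact 2 | $y=x^2,\ y=x^3+ax+b$ |
| L-18 | $FT_1$ | $y=b,\ x=y^2+a$ |

A model is placed in a small disc, in any equivariant coordinates, and mirror images are added. The branches are stacked in any order compatible with $\tau$, and $z$ is monotone along a non-immersed branch.

The first eight models define the Reidemeister moves. Each of the others defines a loop of such moves, obtained by going around the origin of the $(a,b)$-plane along a small generic circle. These loops are drawn in [BDMS, §7].

**Lemma 2.1.** *In a generic family of diagrams with $d\le2$ parameters, every non-regular point has a type in Table 1. In each diagram the codimensions of the orbits of such points add up to at most $d$, and the family is transverse to their equations.*

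*Proof.* Having $n$ branches at a point off $\mathcal L$ has codimension $n-2$. A tangency adds 1, and so does each further order of contact. The condition $\gamma'=0$ adds 2. After that, $\gamma''=0$ adds 2, while a $(2,2k+1)$-cusp adds $k-1$. The cases with total 1 or 2 are IR-1, IR-2, IR-3 and L-1, …, L-5.

Having $n$ branches at a point of $\mathcal L$ has codimension $n-1$, whether or not one of them is fixed. At most one is fixed. The types $O$ and $F$ add nothing, the types $T_k$, $P_k$ and $C_k$ add $k$, and the types $K$ and $E$ add 2. Any other branch satisfies at least three further equations. A tangency between oblique branches adds 1. So the cases with total 1 or 2 are:

- $n=1$: $T_1,P_1,C_1,T_2,P_2,C_2,K,E$;
- $n=2$: $OO$, $OF$, tangent $OO$, $OT_1$, $OP_1$, $OC_1$, $FT_1$, $FP_1$;
- $n=3$: $OOO$, $OOF$.

In a case with total 2, any further degeneracy raises the total to at least 3. Codimensions at distinct orbits add. ∎

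Each type is given by open conditions and $m+c$ equations $G(\gamma,\mathbf u)=0$, where $\mathbf u\in\mathbb R^m$ lists the source points of the free branches. The open conditions make $\partial G/\partial\mathbf u$ injective. A family $\gamma_\lambda$, $\lambda\in\mathbb R^c$, is *transverse* if $\partial G/\partial(\mathbf u,\lambda)$ is invertible.

Linearizing the equations shows that every model in Table 1 is transverse. For example, in L-6 the equations $x=x'=y'=0$ have linear parts $a$, $2u$ and $2u+b$.

### 2.3. Nearby singularities

**Lemma 2.2.** *Let $\gamma_\lambda$ be a family with any number of parameters, and let $p$ be a point of $\gamma_0$ with a type in Table 1, of codimension $c$. For $(q,\lambda)$ near $(p,0)$, a point $q$ of $\gamma_\lambda$ is one of the following:*

1. *regular, or of a type of codimension less than $c$;*
2. *a* continuation *of $p$, meaning that it has the same type, with one branch near each branch of $p$.*

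*In the second case, $\gamma_\lambda$ has no other multiple or non-immersed point near $p$.*

*Proof.* By Rolle's theorem, a small deformation of a function of order $m$ has at most $m$ zeros near $0$, counted with multiplicity. If the deformed function is odd or even, a zero other than $0$ therefore has multiplicity at most $m/2$.

*Case 1: all branches at $p$ are immersed.* Each passes through $q$ at most once, and contacts can only drop. Suppose $p$ and $q$ are both on or both off $\mathcal L$. Then the conditions at $q$ arise from those at $p$ by deleting branches and equations, and any deletion lowers the codimension.

Now let $p\in\mathcal L$ have $n$ branches, and let $q\notin\mathcal L$. A branch $O$ or $T_k$ is a graph over $\mathcal L$, so it meets its mirror image only on $\mathcal L$. If there is no $P_k$, at most $n$ branches therefore pass through $q$. They are transverse, which gives codimension at most $n-2<c$, except that IR-2 may occur near L-16.

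A branch $P_k$ has contact at most $k$ with its mirror image at $q$, by the bound for odd functions. This settles $P_1$ and $P_2$. It also settles $OP_1$, where at most one transverse branch is added.

In L-17, the difference of the two graphs has at most two zeros. If two branches pass through $q$, their contact is at most 2. If all three do, the zeros are $\pm x(q)$. Both are then simple, and $q$ has type IR-3.

*Case 2: a single $(2,2k+1)$-cusp off $\mathcal L$, or $C_k$, or $K$.* Parametrize $\gamma_\lambda$ so that $y=y_0(\lambda)\pm u^2$. Only $u$ and $-u$ have the same $y$-coordinate.

Suppose $q$ corresponds to $u\neq0$, so that $y$ is a local parameter on its branches.

- For a cusp off $\mathcal L$, multiple points are zeros of the odd part of $x$. They have contact at most $k$.
- For $C_k$, the same bound shows that a multiple point has type $O$, or $T_1$ if $k=2$.
- For $K$, the arc at $u$ meets the arc at $-u$ at zeros of the odd part of $x$, and meets the mirror image of that arc at zeros of the even part. These parts deform functions of orders 3 and 2, so the zeros are simple. Also $x$ itself has at most two zeros. Thus $q$ is regular, $T_1$ or $OO$.

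If $q$ corresponds to $u=0$, it has one branch. If that branch is a cusp, it is no more degenerate than at $p$, and $q$ is a continuation or has smaller codimension. If it is immersed, then $q$ is regular unless $p$ has type $K$ and $q\in\mathcal L$. In that case $x=\alpha u+\beta u^2+\cdots$ with $\alpha\beta\ne0$. So $u^2=x^2/\alpha^2-2\beta x^3/\alpha^4+\cdots$, and $q$ has type $P_1$.

*Case 3: L-3 or L-12.* Let $B$ be the immersed branch. By Case 2 and symmetry, we may assume that $q$ lies on both $B$ and the deformed cusp. A local equation of $B$ has at most two zeros on the deformed cusp. There are three possibilities.

- The deformed cusp is singular at $q$. Then $q$ is a continuation.
- It passes through $q$ once and is immersed there. Then its contact with $B$ is at most 2, and $q$ is regular, IR-2 or $OF$.
- It passes through $q$ twice. Both arcs are transverse to $B$, and to each other by Case 2. Then $q$ is IR-3 or $OO$.

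*Case 4: $E$.* By Whitney's theorem, $\bar\gamma=(x^2,y)$ is a smooth curve in the variable $v=u^2$. For $\lambda=0$ it has an ordinary cusp. By Case 2, its deformations have only transverse double points and ordinary cusps lying on no other branch. Off $\mathcal L$ the map $(x,y)\mapsto(x^2,y)$ is a local diffeomorphism, so there $q$ is regular or IR-1.

Let $q\in\mathcal L$. The odd function $x$ has at most three zeros. If its only zero is $0$, then $q$ is $F$, $C_1$ or $E$. Otherwise it has simple zeros $0$ and $\pm u_0$. If the branch at $u_0$ is oblique, then $q$ is $O$, $F$ or $OF$. If not, $\bar\gamma$ is singular at $u_0^2$, so it has an ordinary cusp there lying on no other branch. This means that the branch at $u_0$ has type $P_1$ and misses the fixed point. So $q$ is $P_1$ or $F$.

Finally, at a continuation, the functions whose zeros give multiple or non-immersed points vanish to the same orders as at $p$. By Rolle's theorem they have no other zeros. ∎

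## 3. Deformations of equivariant diagrams

Call a diagram *tame* if each of its points is regular or of codimension 1. By Lemma 2.2, this is an open condition.

### 3.1. Interpolating to the model

**Proposition 3.1.** *Let $\gamma_\lambda$, $\lambda\in\mathbb R^c$, be transverse at a point $p$ of codimension $c$, and let $\gamma_0$ be regular away from the orbit of $p$. If $c=1$, crossing $\lambda=0$ performs the corresponding Reidemeister move. If $c=2$, a small circle about $0$ is freely homotopic, through tame diagrams, to the corresponding loop of Table 1.*

*Proof. Step 1: the central curve.* We normalize both $\gamma_0$ and the central curve of the model. Off $\mathcal L$, choose linear coordinates in which the immersed branches are graphs over $x$ and a cusp is tangent to the $y$-axis. Parametrize a branch $T_k$ by $y$, and every other immersed branch by $x$. Parametrize a branch with $\gamma'=0\ne\gamma''$ so that $y=u^2$, reflecting $y$ if necessary. Leave a branch $E$ as it is.

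The type now says that certain linear functions of the Taylor coefficients vanish and certain others do not. We make the latter positive as follows.

- Reflect $x$ in L-4, for the slope of the third branch relative to the other two. Reflect $y$ in L-8, for $y''''$, and in L-17, for the difference of second derivatives.
- On $\mathcal L$, replace branches by their mirror images. This fixes the sign of the slope of $O$, of the leading odd coefficient of $P_k$, and of the leading coefficient of $x$ for $T_k$, $C_k$, $K$ and $E$.
- On a free cusp, replace $u$ by $-u$, for the leading odd coefficient of $x$.
- Renumber the branches, for the remaining differences of slopes and the leading coefficient of the difference of two tangent free graphs.

Both curves now lie in one convex set of curves of the given type. Let $\gamma_0^r$, $r\in[0,1]$, be the segment from $\gamma_0$ to the model.

*Step 2: the parameters.* The cokernels $N_r$ of $\partial G/\partial\mathbf u$ at $\gamma^r_0$ form a rank $c$ bundle over $[0,1]$. Variations of the curve map onto $N_r$, since the equations are independent. A family through $\gamma_0^r$ is transverse exactly when its $\lambda$-derivatives give a basis of $N_r$.

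After changing the sign of $\lambda_1$ if necessary, join the given basis of $N_0$ to the model's basis of $N_1$. The families inducing a given basis form a nonempty convex set. Hence there is a smooth path of transverse families $\gamma^r_\lambda$ from $\gamma_\lambda$ to the model.

We leave the coordinate $z$ unchanged. The curves remain embedded near $p$, because distinct branches have distinct heights and $z'\neq0$ on a non-immersed branch.

*Step 3: localization.* Apply Lemma 2.2 at each $(r,0)$ to the family with parameters $(r,\lambda)$. By the implicit function theorem, continuations of $p$ occur only for $\lambda=0$. By compactness, there are a round disc $U$ about $p$ and $\varepsilon>0$ such that, for all $r$:

- $\gamma^r_\lambda$ has only points of codimension less than $c$ in $U$ when $0<|\lambda|\le\varepsilon$;
- $p$ is the only multiple or non-immersed point of $\gamma_0^r$ in $U$.

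Each branch of $\gamma_0^r$ has order independent of $r$, so for small $U$ all these curves are transverse to $\partial U$. After shrinking $\varepsilon$, every $\gamma^r_\lambda$ consists of disjoint transverse arcs near $\partial U$. By isotopy extension, we can match these arcs with the part of $\gamma_\lambda$ outside $U$. Varying $r$ now gives the required deformation for $c=1$ and the required homotopy for $c=2$. ∎

### 3.2. Loops of Reidemeister moves

*Proof of Theorem 1.1.* The first assertion follows from Lemmas 2.1 and 2.2 and Proposition 3.1.

Consider first a homotopy through tame diagrams, and make it generic. By the two lemmas, the non-regular diagrams form a compact immersed curve in the parameter square, with transverse double points. Sweep a path across the square in general position. Passing a tangency inserts or deletes a move and its inverse. Passing a double point interchanges two distant moves. So such a homotopy produces only trivial moves.

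Now consider an arbitrary generic homotopy. Its non-tame parameters form a closed set. They are isolated by Lemma 2.2 and transversality, so there are finitely many. Moving the path across one of them inserts a conjugate of a small circle about it. By Proposition 3.1 and the previous paragraph, this agrees up to trivial moves with a conjugate of a loop of Table 1. ∎

## 4. Cobordisms of involutive links

### 4.1. Movies and the remaining loops

A *movie* is a sequence of regular diagrams related by specified planar isotopies, Reidemeister moves, Morse moves and I-moves. In a *Morse move*, the frames in a disc are the level curves of $\pm x^2\pm y^2$. The disc is either symmetric, or disjoint from $\mathcal L$ and mirrored. In an *I-move*, an outermost arc containing a fixed point passes through $\infty$ in $\mathbb R^2\cup\{\infty\}$. Lifting the frames gives a cobordism, the *trace*. We write $t$ for the time coordinate.

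Near $\infty$ we use the *inverted chart* $w=X/|X|^2$, where $X=(x,y,z)$. The involution has the same formula in this chart.

Table 2 lists families of cobordisms with parameter $s$. Except in the first row, a frame consists of a level curve of $t$ on a sheet, together with any strand listed. The sheet is horizontal unless specified, and the strand lies at a different height. We put
$$Q(u,v)=u^2+\kappa uv+v^2,\qquad R(u,v)=u^2\pm v^2.$$
A birth has $\kappa=1$ or the sign $+$, and a saddle has $\kappa=3$ or the sign $-$.

**Table 2.** The remaining 17 loops. The last column gives the section of [BDMS] describing them. The name AM is ours.

| Name | Position | Model | Section |
|---|---|---|---|
| RI-1 | inverted chart | arc $(u^3+su,\ u^2+t,\ \eta u)$ in the unit ball | 9.3 |
| IM-1, 2 | inverted chart | $t=R(w_1,w_2-s)$ | 9.4 |
| AM-1, 2 | on $\mathcal L$ | $t=Q(x-s,y)$ at a height $z\ne0$ | 9.5 |
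| SM-1, 2 | off $\mathcal L$ | sheet $(u^2,v,u)$, $t=Q(u-s,v)$ | 9.6 |
| OM-1, 2 | on $\mathcal L$ | sheet $(uv,v,u)$, $t=R(u,v-s)$ | 9.6 |
| DM-1, 2 | off $\mathcal L$ | $t=Q(x,y)$, strand $y=s$ | 9.7 |
| DM-3, 4 | on $\mathcal L$ | $t=R(x,y)$, strand $y=2x+s$ | 9.7 |
| NM-1 | off $\mathcal L$ | $t=x^3+sx+y^2$ | 9.8 |
| NM-2 | on $\mathcal L$ | $t=y^3+sy+x^2$ | 9.8 |
| NM-3, 4 | on $\mathcal L$ | $t=\mp x^4+sx^2+y^2$ | 9.8 |

As before, we add mirror images and allow any equivariant plane coordinates and any stacking order. We also allow time reversal.

The loop of a model is the boundary of a rectangle $|s|\le\varepsilon$, $|t|\le\delta$, where $0<\eta\ll\varepsilon\ll\delta\ll1$. Its *movie move* exchanges the two routes from a bottom corner to the opposite top corner. These routes have isotopic traces, so the move is admissible in the sense of [BDMS, §9.10]. We write $\sim$ for the equivalence relation generated by all the moves of Theorem 1.2.

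**Remark 4.1.** The loop RI-1 reads R-1, I, S, R-1, I. The S-move occurs at $t=s<0$, when the crossing passes $\infty$: its upper strand sweeps over the rest of the diagram and its lower strand sweeps under it. As in [BDMS, §§6.6, 9.3], it stands for the Reidemeister moves of this isotopy of $\mathbb R^3$.

The models are explicit instances of the deformations described in [BDMS]. Our proof works unchanged for any other generic choice of quadratic forms and slopes. Where a label in that paper differs from the family it describes, we follow the family. For example, the two inner moves of AM-1 are of type M-2.

### 4.2. Events

Let $\Sigma$ be an equivariant cobordism without isolated fixed points, and let $h=t|_\Sigma$. Near a fixed point there are coordinates $(u,v)$ on $\Sigma$ in which $\tau(u,v)=(-u,v)$. Then $h$ is even in $u$.

At any critical point with $h_{vv}\neq0$, Taylor's formula along the curve $h_v=0$ gives a new coordinate $v$ in which
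$$h=g(u)\pm v^2.\tag{4.1}$$
The same holds with $u$ and $v$ exchanged. This change respects the symmetry and depends smoothly on parameters. Applying it twice gives the equivariant Morse lemma.

A point of $\Sigma$ is *special* if it is a critical point of $h$ or lies at $\infty$. A neighborhood of a critical point projects to an embedded surface in $S^3$, its *sheet*. An *event* is the germ of a cobordism along a level containing exactly one special orbit, of one of two kinds:

- a nondegenerate critical orbit in $\mathbb R^3$;
- a noncritical point where the fixed curve passes through $\infty$ with nonzero speed.

An event is *standard* if it satisfies the following conditions.

- **(E1)** At the special point, the sheet has no vertical tangent vector. At $\infty$, we require this of the level curve in the inverted chart.
- **(E2)** A free critical point does not project to $\mathcal L$.
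- **(E3)** No other point of the level has the same projection as a critical point.
- **(E4)** Away from the special orbit, the diagram of the level is regular.

Every event can be made standard by a small ambient isotopy fixing $\infty$.

**Lemma 4.2.** *Suppose a family of curves near $\infty$ lies on invariant graphs over the $(w_1,w_2)$-plane. Up to planar isotopy, their diagrams are the planar inversions of their projections to that plane.*

*Proof.* By symmetry, a graph has the form $w_3=w_1\zeta(w_1,w_2)$. Write $(w_1,w_2)=\rho e^{i\theta}$. The point $X=w/|w|^2$ projects to
$$\frac{e^{i\theta}}{\rho\,(1+\zeta^2\cos^2\theta)}.$$
For small $\rho$, the denominator has positive derivative in $\rho$. So this map is a diffeomorphism from a punctured neighborhood of $0$ onto a neighborhood of infinity. Scaling $\zeta$ to zero gives an isotopy to the planar inversion. ∎

An arc satisfying (E1) at $\infty$ is a graph over the $w_1$-axis, so the lemma applies to it. Together with the Morse lemma, this shows that a standard event $e$ is a single I-move or Morse move, which we denote by $m(e)$.

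### 4.3. Moving an event

Let $e_s$, $s\in[0,1]$, be a smooth path of events with standard endpoints. The levels just below and just above the event give isotopies $e^-$ and $e^+$ of links in $\mathbb R^3$. By Theorem 1.1, these define movies up to $\sim$. Call the path *natural* if
$$m(e_0)\cdot e^+\ \sim\ e^-\cdot m(e_1),$$
where movies are composed from left to right.

Concatenations and reverses of natural paths are natural. A homotopy of the path rel endpoints induces homotopies of $e^\pm$. So, by Theorem 1.1, naturality depends only on the homotopy class of the path.

**Proposition 4.3.** *Every path of events with standard endpoints is natural.*

*Proof.* Let $\mathcal E_i$ be the open set of events satisfying the first $i$ of the conditions (E1)–(E4). We prove the statement for paths in $\mathcal E_i$, by descending induction on $i$.

A path in $\mathcal E_4$ is a deformation of movies, so it is natural. Along a generic path in $\mathcal E_3$, the special level undergoes finitely many Reidemeister moves, all away from the special orbit. Each commutes with the Morse move or I-move by a trivial move. So these paths are natural too.

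Now let $i\in\{1,2,3\}$, and assume the statement for $\mathcal E_i$. Put $W=\mathcal E_{i-1}\setminus\mathcal E_i$. The failure of (E1) or (E2) is one equation. So is the failure of (E3), when only one other orbit projects to the image of the critical point and its strand projects to an immersed arc. All other failures of (E3) have codimension at least 2. A generic path in $\mathcal E_{i-1}$ therefore meets $W$ finitely often and transversely, in the part $W'$ where it is a hypersurface.

A crossing can be dragged along any path in $W'$ by a finger move. This is a homotopy rel endpoints that creates no further intersections with $W$. Two transverse crossings at the same point and in the same direction are related by linear interpolation. It therefore suffices to prove the following.

*Claim: every event in $W'$ can be joined within $W'$ to the event $s=0$ of a model of Table 2 that crosses $W'$ transversely.*

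Indeed, the path is then homotopic to a concatenation of model paths and paths in $\mathcal E_i$ with standard endpoints. The latter are natural by induction. Naturality of a model path is exactly its movie move.

To prove the claim, we only need to reach the model locally. A small perturbation elsewhere then moves the unrelated strands off the image of the special point and makes the rest of the diagram regular. Transversality of the models is immediate from their formulas.

*Failure of (E3).* By (E1), the sheet is a graph over the plane, and the strand lies at a different height. We may therefore move the two separately by planar isotopies that fix their common image point and are supported near it. Such isotopies stay in $W'$.

Make the strand the line in the model, and use the Morse lemma to make $h$ the quadratic form in the model. By the reflection symmetries of that form, the Morse coordinates can be chosen to preserve the orientation of the plane, and also that of $\mathcal L$ at a fixed point. So they are realized by an isotopy. Flattening the sheet does not change any diagram. We arrive at one of DM-1, …, DM-4.

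*Failure of (E2).* The critical point is free and has $x=0$, so $z\neq0$. Its sheet and the mirror sheet thus lie at different heights. The same planar isotopy leads to AM-1 or AM-2.

*Failure of (E1) at a critical point.* If the point is free, we may assume that it does not project to $\mathcal L$, and we use SM-1 or SM-2. If it is fixed, we use OM-1 or OM-2. Place the model so that it has the given critical point and tangent plane.

The Morse lemma identifies the two sheets, preserving $h$. Extend this identification to a germ of a diffeomorphism of $\mathbb R^3$. We can choose it to preserve the orientations of the tangent plane, of its normal line and, in the fixed case, of the axis. Its derivative is then connected to the identity through linear maps preserving the tangent plane. So the germ is realized by an isotopy, supported in a small ball, that preserves the point and its tangent plane. Applying this isotopy to every level gives the required path in $W'$.

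*Failure of (E1) at $\infty$.* Near $w=0$, the level is a graph over the $w_3$-axis and is tangent to that axis. The model arc $(u^3,u^2,\eta u)$ is also such a graph. Dilate the inverted chart until a sufficiently large ball meets the link only in this graph. Then interpolate linearly between the two graphs, cutting off for $|w_3|\ge1$. The link now agrees with the model arc in the unit ball.

Finally, interpolate the nearby levels linearly to those of RI-1, choosing its time direction so that the two speeds at $\infty$ have the same sign. This proves the claim and the proposition. ∎

## 5. Movie moves

### 5.1. The movie class of a cobordism

Call a cobordism *excellent* if every level containing a special point is an event. Let $\Sigma$ be excellent, with regular diagrams at its ends. For each event, choose a path to a standard event $e_1$, and replace the event by
$$e^-\cdot m(e_1)\cdot(e^+)^{-1}.$$
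The result is a sequence of Morse moves and I-moves, separated by isotopies in $\mathbb R^3$ with regular ends. By Theorem 1.1, it determines a $\sim$-class of movies $[\Sigma]$. By Proposition 4.3, this class does not depend on the chosen paths. If $\Sigma$ is the trace of $M$, we may choose constant paths, so $[\Sigma]$ is the class of $M$.

**Lemma 5.1.** *The class $[\Sigma_s]$ is constant along an isotopy rel boundary of excellent cobordisms.*

*Proof.* The events trace out disjoint graphs over the $s$-axis in the $(s,t)$-square. Apply Proposition 4.3 along each graph, after joining its two ends to standard events. Apply Theorem 1.1 to the strips between the graphs. ∎

### 5.2. Proof of Theorem 1.2

Perturb $\Sigma_s$ rel ends and boundary to be generic. We first list the ways in which it can fail to be excellent; compare [Ce, BB].

At a free point, the Taylor coefficients of $h$ are unconstrained. A fixed point has one degree of freedom. It is critical when $h_v=0$, and its Hessian is diagonal. Lying at $\infty$ is also one equation. Counting equations, we find the following failures of codimension 1. They occur one at a time and transversely.

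- **(a)** Two special orbits, each as in an event, lie on one level.
- **(b)** The fixed curve has a quadratic tangency with $\{\infty\}\times[0,1]$.
- **(c)** A nondegenerate fixed critical point passes through $\infty$.
- **(d)** A critical point in $\mathbb R^3$ has a Hessian of rank one.

In case (d), formula (4.1) splits off a square and leaves a function $g_s$ of one variable. At a free point, or at a fixed point with $h_{vv}=0$, genericity gives $g'''\neq0$ and $\partial_sg'\ne0$. So $g_s$ is monotone on one side of the exceptional parameter, and has one maximum and one minimum on the other.

At a fixed point with $h_{uu}=0$, the function $g_s$ is even, and genericity gives $g''''\neq0$ and $\partial_sg''\ne0$. So $g_s$ has one nondegenerate critical point on one side and three on the other.

In all cases the exceptional parameter is isolated. Excellence is an open condition, so there are finitely many exceptional parameters. By Lemma 5.1, it remains to cross one of them, say $s_0$, with exceptional level $t_0$.

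Apply a small generic diffeomorphism of $S^3$ fixing $\infty$ to all levels of $\Sigma_s$, for $s$ near $s_0$, and cut it off in $s$. This changes neither $h$ nor the passages through $\infty$. We may thus assume that (E1)–(E4) hold for the special points of the exceptional level. In case (c), we read (E1) for the sheet in the inverted chart.

Take a rectangle $|s-s_0|\le\varepsilon$, $|t-t_0|\le\delta$ with $\varepsilon\ll\delta\ll1$. Away from the special points, its diagrams vary by planar isotopy. Near the special points they have no crossings, by (E1)–(E3) and Lemma 4.2. So the top and bottom sides are planar isotopies, and the left and right sides compare as follows.

- In case (a), two distant moves are interchanged.
- In case (b), the fixed point passes through $\infty$ and returns on one side, and misses $\infty$ on the other. This inserts an I-move and its inverse.
- In case (c), the Morse lemma gives $h=t(s)\pm w_1^2\pm(w_2-b(s))^2$ in coordinates centered at $\infty$, where $b(s)$ changes sign. This is IM-1 or IM-2.
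- In case (d), the frames are the level curves of $g_s$ plus or minus a square. Up to deformation, this movie depends only on the pattern of critical points of $g_s$, because the functions with each of the patterns above form a connected set. This is one of NM-1, …, NM-4.

Above and below the rectangle, the argument of Lemma 5.1 applies. Hence $[\Sigma_{s_0-\varepsilon}]=[\Sigma_{s_0+\varepsilon}]$. It follows that $[\Sigma_0]=[\Sigma_1]$, that is, $M_0\sim M_1$. ∎
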